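\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\operatorname{\mathsf{P}}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vare}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Res}{\operatorname{Res}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{The ultimate accuracy of merging approximation in almost all
       generalized St.~Petersburg games}
\author{Claude}
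\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the total gain in $n$ generalized St.~Petersburg games with tail
parameter $\alpha\in(0,2)$, success probability $p$ and $r=1/(1-p)$.
We prove that, for almost every value of the payoff ratio $r^{1/\alpha}$, the
semistable merging expansion of length proportional to $\log n$ has uniform
error $n^{-(1/4+o(1))\log_r n}$. No continuous approximation does better, in
any game. A local merging theorem holds down to intervals of this length.
The games with this accuracy are characterized by a Diophantine condition.
To verify the condition almost everywhere, we prove a version of
Sprind\v{z}uk's theorem on Mahler's conjecture in which the degree of the
polynomials may grow and the constant in the exponent is optimal.
\end{abstract}

\section{Introduction}

Fix $p\in(0,1)$ and $\alpha\in(0,2)$, and write $q:=1-p$, $r:=1/q$ and
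$\lambda:=r^{1/\alpha}$. The gain $X$ in a generalized St.~Petersburg game
equals $\lambda^k$ with probability $p_k:=pq^{k-1}$, $k\in\NN:=\{1,2,\dots\}$.
Let $\bff$ be the characteristic function of $X$, and let $S_n$ be the sum of
$n$ independent copies of $X$. We ask how accurately the distribution of $S_n$
can be approximated.

Put $\mu_j:=p/(q^{j/\alpha}-q)$ for $j\neq\alpha$. Let $c_n:=\mu_1n$ if
$\alpha\neq1$ and $c_n:=pr\,n\log_rn$ if $\alpha=1$, and set
\[
 F_n(x):=\PP\bigg\{\frac{S_n-c_n}{n^{1/\alpha}}\leq x\bigg\},\qquad
 \gamma_n:=\frac{n}{r^{\lceil\log_rn\rceil}}\in(q,1].
\]
The sequence $F_n$ does not converge. Its subsequential limits, studied by
Martin-L\"of \cite{Mar} and by Cs\"org\H{o} and Dodunekova \cite{CD}, are the
semistable distribution functions $G_\gamma$, $q<\gamma\leq1$, with
characteristic functions $\ee^{y_\gamma(t)}$, where
\[
 y_\gamma(t):=\ii t\,b_\gamma+\sum_{k\in\ZZ}
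 \bigg(\exp\bigg\{\frac{\ii t\lambda^k}{\gamma^{1/\alpha}}\bigg\}-1
 -\chi_k\frac{\ii t\lambda^k}{\gamma^{1/\alpha}}\bigg)\frac{p\gamma}{qr^k}.
\]
Here $\chi_k=b_\gamma=0$ if $\alpha<1$, while $\chi_k=1$ and $b_\gamma=0$ if
$\alpha>1$. If $\alpha=1$, then $\chi_k$ is the indicator of $k\leq0$ and
$b_\gamma=pr\log_r(1/\gamma)$.

Cs\"org\H{o} \cite{C02} bounded the rate at which $F_n$ merges with
$G_{\gamma_n}$, and in \cite{C07} he improved the approximation by short
expansions. For $\alpha=1$ their remainder is $O(1/n)$. Pap \cite{Pap}
constructed expansions $G_{n,\ell-1}$ of every length $\ell$. For fixed $\ell$
and $\alpha\neq1$ he proved
\[
 \Delta_{n,\ell}:=\sup_{x\in\RR}|F_n(x)-G_{n,\ell-1}(x)|
 =O\big(n^{-\kappa\ell}+n^{-1/\alpha}\big),\qquad
 \kappa:=\min\Big\{1,\frac{2-\alpha}{\alpha}\Big\}.
\]
He reduced the bound to $o(n^{-1/\alpha})$ when $X$ is non-lattice and
$\kappa\ell>1/\alpha$, and suggested that these rates are optimal. See Kevei
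\cite{Kev} for expansions for more general distributions. The obstacle to
going beyond $n^{-1/\alpha}$ is that $\limsup_{t\to\infty}|\bff(t)|=1$ in every
game, so that Cram\'er's condition is never available.

In the normal case, Diophantine substitutes for Cram\'er's condition were
developed by Angst and Poly \cite{AP} and by Bobkov \cite{Bob}. Dolgopyat and
Fernando \cite{DF} showed that for almost every distribution with $d+1$ atoms
the Edgeworth expansion has error $O(n^{-d/2+\vare})$, which is essentially the
largest point mass of the sum. They also obtained a local limit theorem down to
this scale. Their results concern a fixed number of freely varying atoms. In a
St.~Petersburg game about $\log_rn$ atoms contribute to $S_n$, and all of them
are determined by the single number $\lambda$.

In this paper we find the true limit of accuracy for almost all games. Put
\[
 \Lambda_n:=n^{\frac14\log_rn}=\exp\bigg\{\frac{(\log n)^2}{4\log r}\bigg\}.
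\]
In every game $S_n$ has a point mass of size at least $\Lambda_n^{-1+o(1)}$,
which bounds from below the error of any continuous approximation. We prove
that, for all $\lambda$ outside a Lebesgue null set, Pap's expansion attains
this bound:
\[
 \Delta_{n,\ell_n}=n^{-(\frac14+o(1))\log_rn}
 \qquad\text{for}\quad\ell_n=\Big\lceil\frac{\log_rn}{4\kappa}\Big\rceil .
\]
This holds for almost every $\alpha$ when $p$ is fixed, and for almost every
$p$ when $\alpha$ is fixed, the value $\alpha=1$ included.

The expansions are set up in Section 2. Section 3 states the main theorem,
together with a necessary and sufficient condition on $\lambda$ for the optimal
accuracy. This criterion is proved in Section 4. It concerns the values at
$\lambda$ of integer polynomials whose degree and logarithmic height are both
of order $\log n$. Sprind\v{z}uk's theorem \cite{Spr} treats only fixed degrees.
The metric theorem needed here is stated in Section 5 and proved in Section 6.

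\section{Construction of expansions of growing length}

We write Pap's expansion as a generating function, which will allow us to
control its dependence on the length. The series
$m(s):=\sum_{j\geq2}\mu_js^j/j!$ defines an entire function. For $t\in\RR$ put
\begin{equation}\label{sv}
 s:=\frac{\ii t}{n^{1/\alpha}},\qquad
 v:=\frac{y_{\gamma_n}(t)}{n}+\frac{c_n}{n}\,s .
\end{equation}
By \cite[(2.2) and (2.4)]{Pap} we have $\bff(t/n^{1/\alpha})=1+v+m(s)$. Hence
the characteristic function of $F_n$ is
\begin{equation}\label{fn}
 \bff_n(t)=\ee^{y_{\gamma_n}(t)}\,(1+v+m(s))^n\,\ee^{-nv}.
\end{equation}
The function $\Psi(s,v):=\log(1+v+m(s))-v$ is analytic near $(0,0)$ and
vanishes there to second order. Define $\Pi_{n,j}(t)$ by
\begin{equation}\label{gen}
 \exp\Big\{\frac nz\,\Psi(zs,zv)\Big\}=\sum_{j=0}^\infty\Pi_{n,j}(t)\,z^j
\end{equation}
for small complex $z$, and let
\[
 \bg_{n,\ell-1}(t):=\ee^{y_{\gamma_n}(t)}\sum_{j=0}^{\ell-1}\Pi_{n,j}(t),
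 \qquad\ell\in\NN .
\]
Then $\Pi_{n,0}=1$, and for $j\geq1$ the coefficient $\Pi_{n,j}(t)$ is a real
polynomial in $\ii t$ and $y_{\gamma_n}(t)$ without constant term. For example,
$\Pi_{n,1}(t)=n(\mu_2s^2-v^2)/2$.

By Cs\"org\H{o} \cite[Lemmas 4 and 6]{C07}, each function
$(-\ii t)^k[y_\gamma(t)]^j\ee^{y_\gamma(t)}$ is the Fourier--Stieltjes
transform of a differentiable function of bounded variation that vanishes at
$-\infty$ and whose derivative is given by Fourier inversion. So
$\bg_{n,\ell-1}$ is the transform of such a function $G_{n,\ell-1}$, and
\begin{equation}\label{inv}
 G_{n,\ell-1}'(x)=\frac1{2\pi}\int_\RR\ee^{-\ii tx}\bg_{n,\ell-1}(t)\,\dd t .
\end{equation}
The power $z^j$ in \eqref{gen} collects the terms of order $n^{-k/\alpha-i}$
with $k+i=j$, logarithms being disregarded if $\alpha=1$. Thus $G_{n,\ell-1}$
is the expansion of \cite[Section 3]{Pap}, and $G_{n,0}=G_{\gamma_n}$.

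\section{Optimal bounds in asymptotic expansions and in local merging theorems}

Let $R:=\sqrt r$. For $L\in\NN$ introduce
\[
 \cB_L:=\bigg\{\sum_{k=0}^La_kx^k\in\ZZ[x]:|a_k|\leq R^{L-k}
 \text{ for all }k\bigg\},\qquad V_L:=r^{L^2/4}.
\]
We call a number $\lambda>1$ \emph{$r$-typical} if, for every $\eta>0$ and all
sufficiently large $L$,
\begin{equation}\label{typ}
 |Q(\lambda)|\geq V_L^{-1-\eta}\qquad\text{for all nonzero }Q\in\cB_L .
\end{equation}
Since $\cB_L$ has $V_L\ee^{O(L)}$ elements, this says that no value is much
smaller than the one supplied by the pigeonhole principle. An $r$-typical
number is transcendental.

Throughout, $(\ell_n)$ is any sequence of integers such that, for large $n$,
\[
 \frac{\log_rn}{4\kappa}\leq\ell_n\leq(\log n)^2 .
\]

\begin{pro}\label{crit}
Let $\alpha\in(0,2)$ and $p\in(0,1)$. There is a constant $C$ such that, for
all large $n$ and every continuous function $G$,
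\begin{equation}\label{floor}
 \sup_{x\in\RR}|F_n(x)-G(x)|\geq\frac12\max_{x\in\RR}\PP\{S_n=x\}
 \geq n^{-C}\Lambda_n^{-1}.
\end{equation}
Moreover, the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] The number $\lambda=r^{1/\alpha}$ is $r$-typical.
\item[\rm(ii)] As $T\to\infty$,
\[
 1-\max_{1\leq t\leq T}|\bff(t)|
 =\exp\big\{-(2+o(1))\sqrt{\log r\,\log T}\big\}.
\]
\item[\rm(iii)] $\Delta_{n,\ell_n}=\Lambda_n^{-1+o(1)}$ as $n\to\infty$.
\item[\rm(iv)] For every $\eta\in(0,1)$, as $n\to\infty$,
\[
 \sup_{\Lambda_n^{-1+\eta}\leq h\leq1}\ \sup_{x\in\RR}\,
 \bigg|\frac{n^{1/\alpha}}{h}\PP\{x<S_n\leq x+h\}
 -G_{\gamma_n}'\Big(\frac{x-c_n}{n^{1/\alpha}}\Big)\bigg|\to0 .
\]
\end{itemize}
\end{pro}

Our main result is that these statements hold for almost all games.

\begin{thm}\label{main}
There is a Lebesgue null set $\cN\subset(1,\infty)$ such that, for all
$\alpha\in(0,2)$ and $p\in(0,1)$ with $r^{1/\alpha}\notin\cN$,
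\[
 \sup_{x\in\RR}\bigg|\PP\bigg\{\frac{S_n-c_n}{n^{1/\alpha}}\leq x\bigg\}
 -G_{n,\ell_n-1}(x)\bigg|=n^{-(\frac14+o(1))\log_rn},
\]
and statements {\rm(ii)} and {\rm(iv)} of Proposition \ref{crit} hold as well.
\end{thm}

By \eqref{floor}, the constant $1/4$ cannot be improved in any game, and the
local theorem (iv) is false in every game for $h=\Lambda_n^{-1-\eta}$.
The exceptional set cannot be reduced to the algebraic numbers. Indeed, the
numbers $\lambda$ for which \eqref{typ} with $\eta=1$ fails for infinitely many
$L$ form a dense $G_\delta$ set. Our proof gives no explicit example of an
$r$-typical number.

\section{Proof of Proposition \ref{crit}}

In this section $c$ and $C$ are positive constants that depend only on $\alpha$
and $p$ and may change from line to line. The integers $n$, $L$ and $N$ are
large, and $\langle x\rangle$ is the distance from $x$ to $\ZZ$.

We use Esseen's inequality \cite[Theorem V.2]{Pet} in the form
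\begin{equation}\label{Ess}
 \Delta_{n,\ell}\leq
 C\int_{-U}^U\frac{|\bff_n(t)-\bg_{n,\ell-1}(t)|}{|t|}\,\dd t
 +\frac{C}{U}\sup_{x\in\RR}|G_{n,\ell-1}'(x)|,\qquad U>0 .
\end{equation}
We also use the following bounds of Cs\"org\H{o} (Lemma 3 of \cite{C02} and
Lemma 3 of \cite{C07}), which hold uniformly in $\gamma\in(q,1]$:
\begin{equation}\label{y}
 \operatorname{Re}y_\gamma(t)\leq-c|t|^\alpha,\qquad
 |y_\gamma(t)|\leq
 \begin{cases}C|t|^\alpha,&\alpha\neq1,\\
 C|t|\,(1+|\log|t||),&\alpha=1.\end{cases}
\end{equation}

\begin{lem}\label{exp}
Let $t_n:=(\log n)^{4/\alpha}$. Then
\begin{gather}
 \int_{-t_n}^{t_n}\frac{|\bff_n(t)-\bg_{n,\ell_n-1}(t)|}{|t|}\,\dd t
 \leq\Lambda_n^{-1+o(1)},\label{e1}\\
 |\bg_{n,\ell_n-1}(t)|\leq\ee^{-c|t|^\alpha}\quad\text{for }|t|\geq t_n,
 \label{e2}\\
 \sup_{x\in\RR}|G_{n,\ell_n-1}'(x)-G_{\gamma_n}'(x)|\to0 .\label{e3}
\end{gather}
\end{lem}

\begin{proof}
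Choose $c_0$ and $C_0$ so that $\Psi$ is analytic and
$|\Psi(s,v)|\leq C_0(|s|+|v|)^2$ for $|s|+|v|\leq c_0$. For $t\neq0$ and $s,v$
as in \eqref{sv}, put $\sigma:=|s|+|v|$ and $\beta:=\sigma/c_0+n\sigma^2$. On
the disc $|z|\leq1/\beta$ the left side of \eqref{gen} is analytic and bounded
by $\ee^{C_0}$. Cauchy's inequality gives
\begin{equation}\label{Cau}
 |\Pi_{n,j}(t)|\leq\ee^{C_0}\beta^j,\qquad j\geq0 .
\end{equation}
Let $a:=\min\{1,1/\alpha\}$, so that $\kappa=2a-1\leq a$. By \eqref{y},
$\sigma\leq C(\log n)n^{-a}\max\{|t|^{\alpha/2},t^2\}$, and hence
\[
 \beta\leq C(\log n)^2n^{-\kappa}\max\{|t|^{\alpha/2},t^4\}.
\]

If $|t|\leq t_n$, then
$\beta\leq n^{-\kappa}(\log n)^C\min\{1,|t|^{\alpha/2}\}\leq1/2$. We may
therefore take $z=1$ in \eqref{gen}, and \eqref{fn} and \eqref{Cau} give
\[
 |\bff_n(t)-\bg_{n,\ell_n-1}(t)|
 \leq C\big(n^{-\kappa}(\log n)^C\big)^{\ell_n}
 \min\{1,|t|^{\alpha/2}\}\,\ee^{-c|t|^\alpha}.
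\]
This proves \eqref{e1}, because $n^{-\kappa\ell_n}\leq\Lambda_n^{-1}$.

If $|t|\geq t_n$, then $\ell_n\leq|t|^{\alpha/2}$ and
$|\bg_{n,\ell_n-1}(t)|\leq C\ell_n(Ct^4)^{\ell_n}\ee^{-c|t|^\alpha}$. This
proves \eqref{e2} with a smaller $c$.

Finally, \eqref{Cau} gives
$|\bg_{n,\ell_n-1}(t)-\ee^{y_{\gamma_n}(t)}|\leq n^{-\kappa}(\log n)^C$ for
$|t|\leq t_n$. Now \eqref{e3} follows from \eqref{inv}, \eqref{y} and
\eqref{e2}.
\end{proof}

For the lower bounds, put $m_k:=\lfloor np_k\rfloor$ for $k\geq2$ and
$m_1:=n-\sum_{k\geq2}m_k$. Then $m_1=np_1+O(\log n)$.

\begin{lem}\label{atom}
Let $b_1,b_2,\dots$ be integers with $\sum_kb_k=0$ and $|b_k|\leq\sqrt{np_k}$.
With probability at least $n^{-C}\Lambda_n^{-1}$, for every $k$ exactly
$m_k+b_k$ of the $n$ gains equal $\lambda^k$.
\end{lem}

\begin{proof}
The numbers $n_k:=m_k+b_k$ are nonnegative and have sum $n$. Since
$n!\geq n^n\ee^{-n}$, the probability in question is
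\[
 n!\prod_k\frac{p_k^{n_k}}{n_k!}
 \geq\prod_k\ee^{-np_k}\frac{(np_k)^{n_k}}{n_k!}.
\]
If $np_k<1$, then $n_k=0$, and these factors have product at least
$\ee^{-1/p}$. If $np_k\geq1$, then $|n_k-np_k|\leq2\sqrt{np_k}$, so the $k$th
factor is at least $c/\sqrt{np_k}$ by Stirling's formula. There are $O(\log n)$
such $k$, and the product of $\sqrt{np_k}$ over them is $\Lambda_nn^{O(1)}$.
\end{proof}

Taking all $b_k=0$ proves \eqref{floor}.

The next lemma passes from polynomials to frequencies. Let $\cB_L^+$ be the set
of polynomials in $\cB_L$ with $0\leq a_k<\lfloor R^{L-k}\rfloor$ for
$0\leq k\leq L$. It has $V_L\ee^{O(L)}$ elements, and their differences lie in
$\cB_L$. Put
\[
 \cE_L:=\big\{\xi\in\RR:\langle\xi\lambda^k\rangle\leq R^{k-L}
 \text{ for all }k\geq0\big\}.
\]

\begin{lem}\label{trans}
Let $\lambda$ be $r$-typical, $\xi_0>0$ and $0<\eta\leq1/2$. Then
$\cE_L\cap[\xi_0,V_L^{1-\eta}]=\emptyset$ for all large $L$.
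\end{lem}

\begin{proof}
Put $\tau:=\eta/3$ and $T:=V_L^{1+\tau^2/2}$. Let $\cF_L$ be the set of
$\xi\in[-T/2,T/2]$ with $\langle\xi\lambda^k\rangle\leq R^{k-L}/2$ for
$0\leq k\leq L$. We first bound its Lebesgue measure $|\cF_L|$ by the usual
large sieve argument. Consider
\[
 W(\xi):=\sum_{Q\in\cB_L^+}\ee^{2\pi\ii\xi Q(\lambda)}
 =\prod_{k=0}^L\ \sum_{0\leq a<\lfloor R^{L-k}\rfloor}
 \ee^{2\pi\ii a\xi\lambda^k}.
\]
The product formula shows that $|W|\geq(2/\pi)^{L+1}\#\cB_L^+$ on $\cF_L$. By
\eqref{typ}, the numbers $Q(\lambda)$, $Q\in\cB_L^+$, are at least $1/T$ apart.
The Fourier transform of the Fej\'er kernel below vanishes outside
$(-1/T,1/T)$, so
\[
 \int_\RR|W(\xi)|^2\bigg(\frac{\sin(\pi\xi/T)}{\pi\xi/T}\bigg)^2\dd\xi
 =T\,\#\cB_L^+ .
\]
The kernel is at least $(2/\pi)^2$ on $\cF_L$. Therefore
\begin{equation}\label{sieve}
 |\cF_L|\leq(\pi/2)^{2L+4}\,T/\#\cB_L^+=V_L^{\tau^2/2+o(1)}.
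\end{equation}

We claim that for all large $N$,
\begin{equation}\label{window}
 \cE_N\cap[V_N^{1/4},V_N^{1-\eta}]=\emptyset .
\end{equation}
Suppose that $\xi$ lies in this intersection. Put $J:=\lfloor\tau N\rfloor$ and
$L:=N-J-\lceil\log_R(4J+4)\rceil$. For $A\in\cB_J^+$ and $k\geq0$,
\[
 \langle A(\lambda)\xi\lambda^k\rangle
 \leq\sum_{j=0}^JR^{J-j}R^{k+j-N}\leq R^{k-L}/4 .
\]
Also $|A(\lambda)\xi|+1\leq V_N^{1-\eta+o(1)}\leq V_L/2$, since
$(1-\tau)^2>1-\eta$. Hence $\cF_L$ contains the interval with centre
$A(\lambda)\xi$ and radius $(R\lambda)^{-L}/4$. By \eqref{typ} these centres
are at least $V_J^{-2}V_N^{1/4}\geq1$ apart, so the intervals are disjoint. It
follows that $|\cF_L|\geq V_J\ee^{-O(N)}=V_N^{\tau^2+o(1)}$. This contradicts
\eqref{sieve} and proves \eqref{window}.

The sets $\cE_N$ decrease, and consecutive intervals in \eqref{window} overlap
for large $N$. So there is an $N_0$ such that $\cE_L$ does not meet
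$[V_{N_0}^{1/4},V_L^{1-\eta}]$ for any $L\geq N_0$. Finally, the $\cE_L$ are
closed, and their intersection is $\{0\}$ because $\lambda$ is irrational. By
compactness, $\cE_L$ does not meet $[\xi_0,V_{N_0}^{1/4}]$ for large $L$.
\end{proof}

We now prove the four implications. Since
$1-\cos2\pi x\geq8\langle x\rangle^2$, we have for every $k\in\NN$
\begin{equation}\label{pair}
 2(1-|\bff(t)|)\geq1-|\bff(t)|^2
 \geq8p_1p_k\Big\langle\frac{t(\lambda^k-\lambda)}{2\pi}\Big\rangle^2 .
\end{equation}

\medskip\noindent\textit{Proof that {\rm(i)} implies {\rm(ii)}.}
Let $1\leq t\leq T$, and put $\xi_0:=\lambda(\lambda-1)/(2\pi)$ and
$\xi:=\xi_0t$. We have
$2\pi\xi\lambda^k=t(\lambda^{k+2}-\lambda)-t(\lambda^{k+1}-\lambda)$, so
\eqref{pair} gives
\[
 \langle\xi\lambda^k\rangle\leq CR^k\sqrt{1-|\bff(t)|},\qquad k\geq0 .
\]
Let $L$ be the least integer with $V_L^{1-\eta}\geq\xi_0T$. For large $T$,
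Lemma \ref{trans} shows that $\xi\notin\cE_L$, and hence
$1-|\bff(t)|\geq cr^{-L}$. Since
$L\log r\sim2\sqrt{\log r\log T/(1-\eta)}$ and $\eta$ is arbitrary, the lower
bound in (ii) follows.

The upper bound holds in every game. By Dirichlet's theorem there is a positive
integer $\xi\leq\prod_{k=1}^L\lceil R^{L-k}\rceil=V_L\ee^{O(L)}$ with
$\langle\xi\lambda^k\rangle\leq R^{k-L}$ for $1\leq k\leq L$. Then
\[
 1-|\bff(2\pi\xi)|\leq2\pi^2\sum_{k=1}^Lp_kr^{k-L}+2q^L\leq CLr^{-L}.
\]
It remains to take the largest $L$ with
$2\pi\prod_{k=1}^L\lceil R^{L-k}\rceil\leq T$.

\medskip\noindent\textit{Proof that {\rm(ii)} implies {\rm(iii)}.}
For small $t>0$, apply \eqref{pair} with the largest $k$ such that
$t(\lambda^k-\lambda)\leq\pi$. This gives $1-|\bff(t)|\geq ct^\alpha$. By (ii),
$X$ is non-lattice, so $|\bff(t)|<1$ for $t\neq0$, and the bound extends to
$0<t\leq1$. Thus
\[
 |\bff_n(t)|\leq\ee^{-c|t|^\alpha},\qquad|t|\leq n^{1/\alpha}.
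\]
Fix $\eta\in(0,1)$ and put $T:=\Lambda_n^{1-\eta}$. Then
$2\sqrt{\log r\log T}=\sqrt{1-\eta}\,\log n$, and (ii) yields
\[
 |\bff_n(t)|\leq\exp\{-n^{\eta/3}\},\qquad
 n^{1/\alpha}\leq|t|\leq Tn^{1/\alpha}.
\]
Apply \eqref{Ess} with $U=Tn^{1/\alpha}$. By the last two estimates and
\eqref{e2}, the range $|t|\geq t_n$ contributes $O(\ee^{-c(\log n)^4})$ to the
integral. The remaining range is covered by \eqref{e1}. The derivative in
\eqref{Ess} is bounded, by \eqref{e3} and \eqref{y}. Hence
$\Delta_{n,\ell_n}\leq\Lambda_n^{-1+\eta+o(1)}$ for every $\eta$. Together with
\eqref{floor}, this is (iii).

\medskip\noindent\textit{Proof that {\rm(iii)} implies {\rm(iv)}.}
The quantity $n^{1/\alpha}h^{-1}\PP\{x<S_n\leq x+h\}$ differs from the mean of
$G_{n,\ell_n-1}'$ over an interval of length $h/n^{1/\alpha}$, with left
endpoint $(x-c_n)/n^{1/\alpha}$, by at most
\[
 2n^{1/\alpha}\Delta_{n,\ell_n}/h\leq\Lambda_n^{-\eta+o(1)}.
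\]
Now use \eqref{e3} and the fact that, by \eqref{y}, $G_\gamma''$ is bounded
uniformly in $\gamma$.

\medskip\noindent\textit{Proof that {\rm(iv)} implies {\rm(i)}.}
Suppose that (i) fails. Then there is a $\tau\in(0,1)$ such that, for
infinitely many $L$, some nonzero $Q\in\cB_L$ satisfies
$|Q(\lambda)|\leq V_L^{-1-3\tau}$. Put $J:=\lfloor\tau L\rfloor$ and
$n:=\lceil L^5r^{J+L}\rceil$, so that $\Lambda_n=V_L^{(1+\tau)^2+o(1)}$. For
$A\in\cB_J^+$ write
\[
 x(x-1)A(x)Q(x)=\sum_{k\geq1}b_kx^k .
\]
Then $\sum_kb_k=0$ and $\sum_k|b_k|R^k\leq CL^2R^{J+L}$, whence
$|b_k|\leq\sqrt{np_k}$. Different $A$ give disjoint events in Lemma \ref{atom}.
On each of these events,
\[
 \Big|S_n-\sum_km_k\lambda^k\Big|
 =\lambda(\lambda-1)|A(\lambda)Q(\lambda)|\leq V_L^{-1-3\tau+o(1)}.
\]
So an interval of length $h:=V_L^{-1-2\tau-\tau^2/2}$ contains $S_n$ with
probability at least
\[
 \#\cB_J^+\,n^{-C}\Lambda_n^{-1}=V_L^{-1-2\tau+o(1)} .
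\]
But $h\geq\Lambda_n^{-1+\eta}$ for some fixed $\eta>0$, so (iv) bounds this
probability by $Ch$. This is a contradiction, and the proposition is proved.
\qed

\section{Small values of integer polynomials of growing degree}

In this section and the next, $R\geq1$ is arbitrary and $\rho:=\log R$. For a
nonzero polynomial $P(x)=a\prod_{i=1}^d(x-\theta_i)$ let
\[
 M_R(P):=|a|\prod_{i=1}^d\max\{R,|\theta_i|\}
 =\exp\int_{|z|=1}\log|P(Rz)| ,
\]
where integrals over the unit circle are taken with respect to normalized arc
length. Thus $M_1$ is the Mahler measure. Fix a real number $b$ with
$b\leq\rho/2$ and $b<\rho$, and define
\[
 u(P):=\log M_R(P)-bd,\qquad\Phi(P):=d\,u(P),\qquad d=\deg P .
\]

\begin{thm}\label{dio}
For almost every $\lambda\in\RR$ and every $w>1$, only finitely many
nonconstant $P\in\ZZ[x]$ satisfy $|P(\lambda)|\leq\ee^{-w\Phi(P)}$.
\end{thm}

For the games we need $R>1$ and $b=\rho/2$. The case $R=1$, $b<0$ is of
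independent interest. It says that for almost every $\lambda$ and every
$\vare>0$, all but finitely many nonconstant $P\in\ZZ[x]$, of all degrees $d$
together, satisfy
\[
 |P(\lambda)|>M_1(P)^{-(1+\vare)d}\,\ee^{-\vare d^2}.
\]
By the pigeonhole principle, $1+\vare$ cannot be replaced by a constant smaller
than $1$.

Let $H(P)$ be the largest modulus of a coefficient of $P$. Sprind\v{z}uk's
theorem \cite{Spr} states that for almost every $\lambda\in\RR$, every fixed
$d$ and every $\vare>0$, only finitely many $P\in\ZZ[x]$ of degree at most $d$
satisfy $|P(\lambda)|<H(P)^{-d-\vare}$. We use it for bounded degrees. For
unbounded degrees, Nesterenko \cite{Nes} proved that
$-\log|P(\lambda)|=O((d+\log H(P))^2)$ almost everywhere; see also Amoroso
\cite{Amo}. By Proposition \ref{crit}, our application requires the optimal
constant, which these results do not give.

The proof adapts Sprind\v{z}uk's method of essential and inessential domains,
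with pigeonhole and resultant arguments of the kind used by Bernik \cite{Ber}.
The additional difficulty is that a factor $2^d$ in a height, or $2^{d^2}$ in a
resultant, now changes the constant in the result. We avoid these losses by
sorting the polynomials into a few classes according to the position of their
zeros, and by using a different weighted norm in each class.

\section{Proof of Theorems \ref{dio} and \ref{main}}

Put $\beta:=\rho-b$, so that $\beta>0$ and $\beta\geq b$. A nonzero
$P\in\ZZ[x]$ of degree $d$ has $M_R(P)\geq R^d$. Hence
\begin{equation}\label{basic}
 u(P)\geq\beta d\geq bd,\qquad\Phi(P)\geq\beta d^2 .
\end{equation}
The coefficients of $P$ are at most $2^dM_R(P)$ in modulus, so only finitely
many nonconstant $P$ have $\Phi(P)$ below a given bound. For transcendental
$\lambda$ define
\[
 w(\lambda):=\limsup_{\Phi(P)\to\infty}\frac{-\log|P(\lambda)|}{\Phi(P)} .
\]
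It suffices to prove that $w(\lambda)\leq1$ almost everywhere in $I:=[-K,K]$,
for each fixed $K\geq2$.

For a positive continuous function $\omega$ on the unit circle, let
\[
 \|P\|_\omega:=\max_{|z|=1}|P(Rz)|/\omega(z).
\]
If $\int\log\omega=0$, then $M_R(P)\leq\|P\|_\omega$ for all $P\neq0$.

\begin{lem}\label{weights}
Let $0<\delta\leq1/2$. For each $d\in\NN$ there is a family $\Omega_d$ of at
most $(d+1)^{C(\delta)}$ continuous functions $\omega$ with
$\delta^d\leq\omega\leq2^d$ and $\int\log\omega=0$, such that every polynomial
$P$ of degree $d$ satisfies $\|P\|_\omega\leq\ee^{2\delta d}M_R(P)$ for some
$\omega\in\Omega_d$.
\end{lem}

\begin{proof}
Let $Z$ be a finite $\delta^2$-net of the disc $|\zeta|\leq1-\delta$, contained
in that disc. Let $\Omega_d$ consist of the functions
$\prod_{i=1}^d|z-\zeta_i^*|$ with all $\zeta_i^*\in Z$. There are at most
$(d+1)^{\#Z}$ of them.

For $|z|=1$ we have $|P(Rz)|=M_R(P)\prod_i|z-\zeta_i|$, where
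$\zeta_i=\theta_i/R$ if $|\theta_i|\leq R$ and $\zeta_i=R/\overline{\theta_i}$
otherwise. If $|\zeta|\leq1$, then
\[
 |z-(1-\delta)\zeta|^2-(1-\delta)|z-\zeta|^2
 =\delta\big(1-(1-\delta)|\zeta|^2\big)\geq0 .
\]
Choose $\zeta^*\in Z$ within $\delta^2$ of $(1-\delta)\zeta$. Since
$|z-\zeta^*|\geq\delta$, we obtain
\[
 |z-\zeta|\leq(1-\delta)^{-1/2}(1+\delta)|z-\zeta^*|
 \leq\ee^{2\delta}|z-\zeta^*| .
\]
Apply this to each $\zeta_i$ and multiply.
\end{proof}

Fix $\vare\in(0,1/10)$ and put $\delta:=\min\{1/2,\beta\vare^2/2\}$. Let $d_0$
be an integer that is sufficiently large in terms of $R,b,K,\vare$. Given
integers $d,u$ with $d_0\leq d\leq u/\beta$, and $\omega\in\Omega_d$, the
\emph{class} $\cC=\cC(d,u,\omega)$ consists of the irreducible $P\in\ZZ[x]$ of
degree $d$ with positive leading coefficient such that
\[
 \|P\|_\omega\leq H:=\exp\{(1+\vare^2)u+bd\}.
\]
With each class we associate $E:=\ee^{-du}$. We record four facts.
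\begin{itemize}
\item[(a)] Every irreducible $P$ of degree at least $d_0$ with positive leading
coefficient belongs to a class with $u=\lceil u(P)\rceil$. This follows from
Lemma \ref{weights}, since $2\delta d\leq\vare^2u$.
\item[(b)] We have $1\leq H\leq\ee^{(2+\vare^2)u}$. The coefficients of
$P\in\cC$ are at most $2^dH$ in modulus, so $|P'|,|P''|\leq\ee^{C_1u}$ on $I$,
with $C_1=C_1(R,b,K)$.
\item[(c)] If $C$ depends only on $R,b,K,\vare$, then
$\ee^{Cu}\leq E^{-\vare^2}$ once $d_0$ is large. Also $u\geq\beta d_0$ is large.
\item[(d)] The number of classes with a given $u$ is bounded by a polynomial in
$u$. Call a family of sets, one for each class, \emph{negligible} if their
measures are $O(\ee^{-cu})$ for some $c>0$. By the Borel--Cantelli lemma,
almost every point lies in only finitely many sets of a negligible family.
\end{itemize}

\begin{lem}\label{red}
Let $w>1$. For almost every $\lambda\in I$ with $w(\lambda)>w$, infinitely many
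classes contain a polynomial $P$ with $|P(\lambda)|\leq E^w$.
\end{lem}

\begin{proof}
Let $\lambda$ be transcendental and satisfy the conclusion of Sprind\v{z}uk's
theorem. Choose $w_1\in(w,w(\lambda))$. We claim that infinitely many
nonconstant irreducible $P$ satisfy $|P(\lambda)|\leq\ee^{-w_1\Phi(P)}$.
Otherwise there is a constant $C$ such that
\[
 -\log|P(\lambda)|\leq w_1\Phi(P)+C\deg P
\]
for all irreducible $P$. The degree and $u$ are additive and nonnegative, so
$\Phi(P_1P_2)\geq\Phi(P_1)+\Phi(P_2)$. The inequality therefore extends to all
nonzero $P\in\ZZ[x]$, and \eqref{basic} gives $w(\lambda)\leq w_1$, a
contradiction.

For fixed $d$ we have $\Phi(P)=d\log H(P)+O(1)$. By Sprind\v{z}uk's theorem,
only finitely many of the polynomials in the claim have degree below $d_0$. All
but finitely many satisfy $w_1u(P)\geq w\lceil u(P)\rceil$. Since each class is
finite, the lemma follows from (a).
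\end{proof}

\begin{lem}\label{pig}
Let $t\geq0$. Any set of more than $(3\ee^t)^{d+1}$ members of $\cC$ contains
distinct $P_1,P_2$ with $\|P_1-P_2\|_\omega\leq\ee^{-t}H$. Moreover,
$\#\cC\leq E^{-3}$.
\end{lem}

\begin{proof}
If there is no such pair, the balls of radius $\ee^{-t}H/2$ around the given
polynomials are disjoint. They lie in a ball of radius $3H/2$ in a real normed
space of dimension $d+1$, and comparing volumes proves the first statement. A
nonzero integer polynomial has norm at least $1$. Taking $t=1+\log H$ therefore
gives $\#\cC\leq(3\ee H)^{d+1}\leq E^{-3}$, by (b).
\end{proof}

\begin{lem}\label{res}
Let $v\geq1+\vare$, and let $P_1,P_2$ be distinct members of $\cC$. There is no
$x_0\in I$ such that $|P_i(x_0)|\leq E^v$ and $|P_i'(x_0)|\leq E^{v/2}$ for both
$i=1,2$.
\end{lem}

\begin{proof}
First we bound the resultant of any two complex polynomials $Q_1,Q_2$ of degree
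$d$ with $\|Q_i\|_\omega\leq2H$. Up to sign, it is the determinant of the $2d$
vectors $x^jQ_i$, $0\leq j<d$, in the basis $1,x,\dots,x^{2d-1}$. Consider the
Hilbert norm
\[
 |Q|_\omega:=\Big(\int|Q(Rz)|^2\,\omega(z)^{-2}\Big)^{1/2}.
\]
Jensen's inequality gives $M_R(Q)\leq|Q|_\omega\leq\|Q\|_\omega$. In particular
every monic polynomial of degree $k$ has Hilbert norm at least $R^k$. By
Gram--Schmidt orthogonalization, the square root of the Gram determinant of the
basis is at least $\prod_{k<2d}R^k$. Since $|x^jQ_i|_\omega\leq2HR^j$,
Hadamard's inequality and $2b\leq\rho$ give
\begin{equation}\label{Had}
 |\Res(Q_1,Q_2)|\leq(2H)^{2d}R^{-d^2}\leq4^dE^{-2-2\vare^2}.
\end{equation}

Now suppose that $x_0$ exists. Put $s_1:=E^{v/2}$ and
$s_0:=\delta^d/(2R+2K+2)$. By (c), we have $4^ds_0^{-4}\leq E^{-\vare^2}$, and
in particular $s_1\leq s_0$. With $y:=x-x_0$, write
$P_i=P_i(x_0)+P_i'(x_0)y+y^2\widetilde P_i$, and for complex $s$ define
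\[
 P_{i,s}:=(s/s_1)^2P_i(x_0)+(s/s_1)P_i'(x_0)\,y+y^2\widetilde P_i .
\]
If $|s|\leq s_0$ and $|x|=R$, then
$|P_{i,s}-P_i|\leq2s_0^2+2s_0(R+K)\leq\delta^d$. Hence
$\|P_{i,s}\|_\omega\leq H+1\leq2H$, and the polynomial
$\varphi(s):=\Res(P_{1,s},P_{2,s})$ obeys the bound \eqref{Had} on the disc
$|s|\leq s_0$.

Compute $\varphi(s)$ from the Sylvester matrix in the variable $y$. The entry
in the row $y^jP_{i,s}$ and the column $y^k$ vanishes at $s=0$ to order at
least $2+j-k$. In each term of the determinant, the columns $k=0,1,2,3$ are
matched with four different rows, whose indices $j$ have sum at least
$0+0+1+1=2$. So $\varphi$ vanishes at $0$ to order at least $8+2-6=4$.

The polynomials $P_1$ and $P_2$ are coprime, so $\varphi(s_1)=\Res(P_1,P_2)$ is
a nonzero integer. Schwarz's lemma now gives
\[
 1\leq(s_1/s_0)^4\,4^dE^{-2-2\vare^2}\leq E^{2v-2-3\vare^2}<1,
\]
which is impossible.
\end{proof}

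Fix $w\in[1+4\vare,8]$. Let $\cA_0(\cC)$ be the set of $x\in I$ at which some
$P\in\cC$ satisfies
\[
 |P(x)|\leq E^w\qquad\text{and}\qquad|P'(x)|\leq E^{w/2-\vare}.
\]
Define $\cA_1(\cC)$ in the same way, but with $|P'(x)|>E^{w/2-\vare}$.

\begin{lem}\label{small}
The family $\cA_0(\cC)$ is negligible.
\end{lem}

\begin{proof}
Put $v:=w-3\vare$ and $F_P:=(P/E^v)^2+(P'/E^{v/2})^2$. By Lemma \ref{res}, the
sets $\{x\in I:F_P(x)<1\}$, $P\in\cC$, are disjoint. None of them is all of
$I$, since $\max_{[-2,2]}|P|\geq2$ by Chebyshev's theorem. Hence
$\sup_JF_P=1$ on each component $J$ of such a set. At a point that $P$
contributes to $\cA_0(\cC)$ we have $F_P\leq2E^\vare<1$.

Remez's inequality (see \cite[Section 5.1]{BE}) implies that a real polynomial
$F\neq0$ of degree at most $k$ satisfies
\[
 \big|\{x\in J:|F(x)|\leq\eta\,{\textstyle\sup_J}|F|\}\big|
 \leq4\eta^{1/k}|J|,\qquad\eta>0 .
\]
Apply this with $k=2d$, and sum over all components and all $P\in\cC$. We get
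\[
 |\cA_0(\cC)|\leq4(2E^\vare)^{1/(2d)}|I|\leq16K\ee^{-\vare u/2}.\qedhere
\]
\end{proof}

\begin{lem}\label{large}
If $w=8$, then the family $\cA_1(\cC)$ is negligible. In general, there is a
negligible family $\cA_2(\cC)$ such that for each
$x_0\in\cA_1(\cC)\setminus\cA_2(\cC)$ some nonzero $Q\in\ZZ[x]$ satisfies
\begin{equation}\label{better}
 |Q(x_0)|\leq8E^{w-\vare},\qquad\Phi(Q)\leq(1-\vare+4\vare^2)\,du .
\end{equation}
\end{lem}

\begin{proof}
Each $P\in\cC$ has at most $d$ intervals of monotonicity, so it contributes a
set of measure at most $2dE^{w/2+\vare}$ to $\cA_1(\cC)$. Since
$\#\cC\leq E^{-3}$, the first statement follows.

For the second, let $D$ run through the numbers $2^jE^{w/2-\vare}$, $j\geq0$,
that do not exceed $\ee^{C_1u}$. There are $O(du)$ of them. For each $D$,
divide $I$ into intervals $J$ with
\[
 E^{w-\vare}/(2D)\leq|J|\leq E^{w-\vare}/D .
\]
Say that $P\in\cC$ is \emph{attached} to $(D,J)$ at $x\in J$ if
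$|P(x)|\leq E^w$ and $D\leq|P'(x)|\leq2D$. At every point of $\cA_1(\cC)$ some
$P$ is attached to some pair.

Let $P$ be attached to $(D,J)$. Since $D^2\geq E^{w-2\vare}$, facts (b) and (c)
show that $P'$ varies on $J$ by at most
$\ee^{C_1u}|J|\leq\ee^{C_1u}E^\vare D\leq D/2$. Thus $D/2\leq|P'|\leq3D$ on
$J$. Consequently
\begin{equation}\label{J}
 \sup_J|P|\leq4E^{w-\vare},\qquad
 \big|\{x\in J:|P(x)|\leq E^w\}\big|\leq4E^w/D\leq8E^\vare|J| .
\end{equation}

Call $(D,J)$ \emph{sparse} if at most $E^{-\vare+\vare^2}$ polynomials are
attached to it. Let $\cA_2(\cC)$ be the set of points at which some polynomial
is attached to a sparse pair. By \eqref{J},
$|\cA_2(\cC)|=O(du\,E^{\vare^2})$, so this family is negligible.

A point $x_0\in\cA_1(\cC)\setminus\cA_2(\cC)$ lies in the interval $J$ of a
pair that is not sparse. Put $t:=(\vare-2\vare^2)u$. For large $d_0$ we have
$(3\ee^t)^{d+1}\leq E^{-\vare+\vare^2}$. By Lemma \ref{pig}, two distinct
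polynomials attached to this pair have a difference $Q$ with
\[
 \log M_R(Q)\leq\log H-t=u'+bd,\qquad u':=(1-\vare+3\vare^2)u .
\]
The first inequality in \eqref{better} follows from \eqref{J}. For the second,
write $\deg Q=d-k$ with $0\leq k\leq d$. Then
\[
 \Phi(Q)\leq(d-k)(u'+bk)=du'+k\big(b(d-k)-u'\big).
\]
If $bd\leq u'$, the last term is at most $0$. Otherwise $b>0$ and $u\leq2bd$.
Since also $bd\leq u$, the last term is then at most
\[
 k(\vare u-bk)\leq\frac{\vare^2u^2}{4b}\leq\vare^2du .
\]
This proves \eqref{better}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dio}]
Fix $w_0\in(1,8)$ and take $\vare:=(w_0-1)/100$. Lemmas \ref{red}, \ref{small}
and \ref{large} with $w=8$ show that $w(\lambda)\leq8$ almost everywhere in
$I$.

Now fix $w\in[w_0,8]$. By the same lemmas, almost every $\lambda\in I$ with
$w(\lambda)>w$ lies in $\cA_1(\cC)\setminus\cA_2(\cC)$ for infinitely many
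classes. Along these classes $du\to\infty$. The corresponding polynomials $Q$
in \eqref{better} satisfy $0<|Q(\lambda)|\to0$, as we may assume $\lambda$ to
be transcendental. Hence $\Phi(Q)\to\infty$, and
\[
 w(\lambda)\geq\frac{w-\vare}{1-\vare+4\vare^2}
 \geq w+\vare(w-1)-4w\vare^2>w+\vare^2 .
\]
Apply this successively to $w=w_0,\ w_0+\vare^2,\ w_0+2\vare^2,\dots$. After
finitely many steps we find that almost every $\lambda\in I$ with
$w(\lambda)>w_0$ has $w(\lambda)>8$. Such points form a null set. Letting
$w_0\downarrow1$ along a sequence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $r>1$, and take $R=\sqrt r$ and $b=\rho/2$. A nonzero $Q\in\cB_L$ of degree
$d$ has $M_R(Q)\leq(L+1)R^L$, and therefore
\[
 \Phi(Q)=d\Big(\log M_R(Q)-\frac{\rho d}{2}\Big)
 \leq\frac{(\log M_R(Q))^2}{2\rho}\leq(1+o(1))\log V_L .
\]
The finitely many exceptional polynomials in Theorem \ref{dio} do not vanish at
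a transcendental number. Hence almost every $\lambda>1$ is $r$-typical.

Let $\cN$ be the null set of those $\lambda>1$ that fail to be $r'$-typical for
some rational $r'>1$. Let $\lambda\notin\cN$, and let $r>1$ be arbitrary. Take
a rational $r'\in(1,r)$ and put $L':=\lceil L\log r/\log r'\rceil$. Showing the
dependence on $r$ in the notation, we have
\[
 \cB_L(r)\subset\cB_{L'}(r'),\qquad
 \log V_{L'}(r')\sim\frac{\log r}{\log r'}\,\log V_L(r).
\]
Since $r'$ can be arbitrarily close to $r$, the number $\lambda$ is
$r$-typical. The theorem now follows from Proposition \ref{crit}.
\end{proof}

\end{document}
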